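\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{ws}{Wiernik--Sharir Theorem}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Trinomial and an $m$-nomial in the Plane]{Counting the Roots of a Trinomial and an $m$-nomial: Superlinear Examples and a Sharper Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bivariate trinomial and a bivariate $m$-nomial have at most $\frac{m^3}{6}-\frac{m^2}{4}+\frac{4m}{3}-1$ isolated common roots in the positive quadrant. This halves the leading term of the best previous bound, due to El Hilany and Tavenas. Real exponents and degenerate roots are allowed. We also show that no linear bound exists: the number of roots can be $\Omega(m\,\alpha(m))$, where $\alpha$ is the inverse Ackermann function. So Kushnirenko's Conjecture fails by an unbounded factor already in the plane. A simpler construction gives $3m-4$ roots for every $m$, improving the earlier $2m-1$.
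\end{abstract}

\maketitle

\section{Introduction}
By Descartes' Rule of Signs, the number of positive roots of a univariate polynomial grows at most linearly with its number of terms. In the 1970s Kushnirenko proposed that $n$ polynomials in $n$ variables, with $m_1,\ldots,m_n$ terms, should likewise have at most $\prod_i(m_i-1)$ non-degenerate positive roots. Haas refuted this with two trinomials having $5$ such roots \cite{haas}. The first family in which one can ask how far off the conjecture is consists of a trinomial and an $m$-nomial in two variables. We improve both the upper and the lower bounds for this family.

\begin{nota}
An {\bf $m$-nomial} in $n$ variables is a sum of $m$ terms $cx_1^{a_1}\cdots x_n^{a_n}$ with nonzero real coefficients and distinct real exponent vectors. A system $(f_1,\ldots,f_n)$ in $n$ variables has {\bf type} $(m_1,\ldots,m_n)$ if each $f_i$ is an $m_i$-nomial. Following \cite{lrw}, $\cN(m_1,\ldots,m_n)$ denotes the largest number of isolated roots of such a system in $\R^n_+=(0,\infty)^n$. The largest number of non-degenerate roots is $\cN'(m_1,\ldots,m_n)$, so $\cN'\leq\cN$. $\diamond$
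\end{nota}

The main theorem of Li, Rojas, and Wang \cite{lrw} states that $\cN'(3,m)=\cN(3,m)\leq 2^m-2$ and $\cN(3,3)=5$. Our first result sharpens this bound and its later improvements.

\begin{thm}\label{thm:upper}
For every $m\geq3$,
\[ \cN(3,m)\leq\left\lfloor \frac{m^3}{6}-\frac{m^2}{4}+\frac{4m}{3}-1\right\rfloor. \]
Moreover, $\cN(3,4)\leq10$.
\end{thm}

\begin{rem}
The best earlier upper bound is $\frac{m^3}{3}-\frac{3m^2}{2}+\frac{25m}{6}-3$ \cite{et}. It exceeds the cubic above by $(m-2)(m-4)(2m-3)/12$. So theorem \ref{thm:upper} is a strict improvement for every $m\geq4$, and it recovers the sharp value $5$ for $m=3$. $\diamond$
\end{rem}

Our second result shows that Descartes' linear growth is lost. Let $\alpha(m)$ be the inverse Ackermann function, which tends to infinity with $m$.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every $m\geq2$,
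\begin{enumerate}
\item $\cN'(3,m)\geq 3m-4$, and
\item $\cN'(3,m)\geq c\,m\,\alpha(m)$.
\end{enumerate}
Both bounds are realized by ordinary polynomials, with trinomial $x_1^d+x_2^d-1$ for a suitable integer $d$.
\end{thm}

It was asked in \cite[sec.\ 1.1]{lrw} whether Kushnirenko's bound becomes correct after multiplication by a factor exponential in $n$. Appending the binomials $x_3-1,\ldots,x_n-1$ to the systems of theorem \ref{thm:lower} shows that no factor depending only on $n$ will do.

\begin{cor}
For each fixed $n\geq2$, the ratio $\cN'(m_1,\ldots,m_n)/\prod_i(m_i-1)$ is unbounded as $m_1,\ldots,m_n\geq2$ vary. \qed
\end{cor}

\begin{rem}
Here are the old and new bounds on $\cN(3,m)$ for small $m$.
\[
\begin{array}{l|rrrrr}
m & 3&4&5&6&10\\ \hline
\text{upper bound of \cite{lrw}} & 5&14&30&62&1022\\
\text{upper bound of \cite{et}} & 5&11&22&40&222\\
\text{theorem \ref{thm:upper}} & 5&10&20&34&154\\ \hline
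\text{theorem \ref{thm:lower}} & 5&8&11&14&26\\
\text{lower bound of \cite{gnr}} & 5&7&9&11&19
\end{array}
\]
Our upper bound is still cubic, and we do not determine the order of growth of $\cN(3,m)$. $\diamond$
\end{rem}

\subsection{Earlier Bounds and Related Results}
The first polynomial bound on $\cN(3,m)$ was $\frac23m^3+5m$, proved by Koiran, Portier, and Tavenas \cite{kpt}. They used Wronskians in the manner of Voorhoeve and van der Poorten \cite{vp}. M\"uller and Regensburger lowered the leading coefficient to $\frac13$ \cite{mr}, and El Hilany and Tavenas then improved the lower order terms \cite{et}. For the multiplicity of a single root, Mousseau has recently obtained the quadratic bound $(m-1)(m+2)/2$ \cite{mou}, but this does not limit the number of distinct roots.

The closest work to theorem \ref{thm:upper} is \cite{et}. There the terms of the $m$-nomial are eliminated one at a time until two remain. The resulting equation $x^\lambda(1-x)^\mu P=Q$ is then shown to have at most $\deg P+\deg Q+2$ roots in $(0,1)$. Our new tool, proposition \ref{prop:pair}, is an inhomogeneous version of that result. It lets us eliminate two terms at \emph{every} step, for about the former price of one. We take from \cite{et} the idea of studying the graph on which $x^\lambda(1-x)^\mu P/Q$ is real. Such graphs also underlie the work of Eremenko and Gabrielov on rational functions with real critical points \cite{eg}.

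The best earlier lower bound known to us is $\cN'(3,m)\geq2m-1$, due to Gomez, Niles, and Rojas \cite{gnr}. If the trinomial defines a line and all exponents are integers, there is a linear upper bound, by work of Avenda\~no \cite{ave} sharpened by Bihan and El Hilany \cite{be}. Theorem \ref{thm:lower} shows that, for the curves $x_1^d+x_2^d=1$, no such bound holds uniformly in $d$. Its superlinear part rests on the Davenport--Schinzel sequences of Hart and Sharir \cite{hs}, as realized by line segments in \cite{ws}. Our contribution there is to imitate a segment by two monomials.

\subsection{Plan of the Proofs}
Section \ref{sec:back} reduces both theorems to counting sign changes in one variable. Section \ref{sec:upper} proves theorem \ref{thm:upper} by calculus, given one geometric lemma. That lemma is proved in section \ref{sec:geom} with the Gauss--Bonnet formula. Section \ref{sec:lower} proves theorem \ref{thm:lower} and can be read directly after lemma \ref{lem:reduce}.

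\section{Reduction to One Variable, and Wronskians}\label{sec:back}

\begin{dfn}
Let $I:=(0,1)$. For a real analytic function $f\not\equiv0$ on an open interval $J$, let $S_J(f)$ be its number of {\bf sign changes}, i.e., of zeros of odd order in $J$. We write $S(f):=S_I(f)$. An {\bf $m$-term sum} is a function on $I$ of the form
\[ f=c_1g_1+\cdots+c_mg_m,\qquad g_i:=x^{a_i}(1-x)^{b_i}, \]
with all $a_i,b_i,c_i$ real. It is {\bf generic} if every $c_i$ is nonzero and, for $i\neq j$, none of $a_i-a_j$, $b_i-b_j$, $(a_i+b_i)-(a_j+b_j)$ is an integer. $\diamond$
\end{dfn}

We have $S(f)\geq r$ exactly when $f$ takes alternately positive and negative values at some $r+1$ increasing points. So this inequality survives small perturbations, a fact we will use repeatedly. The substitution in the next lemma is that of \cite{lrw}.

\begin{lemma}\label{lem:reduce}
\mbox{}
\begin{enumerate}
\item If $B\geq2m-2$ and $S(f)\leq B$ for all generic $m$-term sums $f$, then $\cN(3,m)\leq B$.
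\item If some $m$-term sum has $S(f)\geq r$, then there are an integer $d\geq1$ and a polynomial $f_2$ with exactly $m$ terms such that $(x_1^d+x_2^d-1,f_2)$ has at least $r$ non-degenerate roots in $\R^2_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(f_1,f_2)$ have type $(3,m)$. Suppose first that the exponent vectors of $f_1$ are collinear. After dividing by a monomial and making a monomial change of variables, $f_1$ depends only on $x_1$. Descartes' Rule, which holds for real exponents, leaves at most $2$ values of $x_1$. It also gives at most $m-1$ isolated roots for each of them, hence at most $2m-2$ in all.

Otherwise, we may assume that one term of $f_1$ differs in sign from the other two. Divide by that term, and take the negatives of the other two terms as new coordinates on $\R^2_+$. Then $f_1=1-x_1-x_2$, and the isolated roots of the system correspond to the isolated zeros of the $m$-term sum $f:=f_2(x,1-x)$.

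Take any $r$ of these zeros. Each is a sign change or a strict local extremum of $f/g_1$. Adding a small constant of suitable sign to $f/g_1$ keeps the sign changes and splits at least half of the extrema into two sign changes each. This gives an $m$-term sum with at least $r$ sign changes. A further perturbation makes it generic, so $r\leq B$.

(2) Perturb $f$ so that the $c_i$ are nonzero and the pairs $(a_i,b_i)$ are distinct and rational. Then perturb $c_1$ so that $0$ is a regular value of $f/g_1$. Now $f$ has at least $r$ simple zeros, and these are non-degenerate roots of $(x_1+x_2-1,\sum c_ix_1^{a_i}x_2^{b_i})$. Substitute $x_j^d$ for $x_j$, where $d$ is a common denominator of the exponents, and multiply the second equation by a monomial.
\end{proof}

Write $W$ for the Wronskian determinant, with $W(\emptyset):=1$. For a tuple $G$ of analytic functions we have the classical identity
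\begin{equation}\label{eq:syl}
W\bigl(W(G,h_1),\ldots,W(G,h_r)\bigr)=W(G)^{r-1}\,W(G,h_1,\ldots,h_r).
\end{equation}
We also need the following degree count, found in \cite{mr,et}.

\begin{lemma}\label{lem:deg}
The Wronskian of any $j$ of the functions $g_i$ in a generic sum equals their product times $(x(1-x))^{-\binom j2}P$, where $P$ is a nonzero real polynomial of degree at most $\binom j2$.
\end{lemma}

\begin{proof}
By induction, $g_i^{(k)}=g_i\,p_{i,k}/(x(1-x))^k$ with $p_{i,k}$ a polynomial of degree at most $k$. Expanding the determinant gives the stated form. The $a_i$ are distinct, so the analytic functions $g_i$ are linearly independent and $P\neq0$.
\end{proof}

\section{Two Terms at a Time: Proving Theorem \ref{thm:upper}}\label{sec:upper}

We begin with forms of Rolle's Theorem that keep track of end-point signs, as in the Budan--Fourier rule.

\begin{lemma}\label{lem:rolle}
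Let $y$ be non-constant and real analytic on $J=(p,q)$, and meromorphic at $p$ and $q$. With $\eta:=\sgn(yy')$,
\[ S_J(y)\leq S_J(y')+\tfrac12\bigl(\eta(q-)-\eta(p+)\bigr). \]
\end{lemma}

\begin{proof}
At every zero of $y$, the sign $\eta$ passes from $-$ to $+$. So a passage from $+$ to $-$ occurs only where $y\neq0$, and is a sign change of $y'$. The number of passages of the first kind minus the number of the second kind is $\frac12(\eta(q-)-\eta(p+))$.
\end{proof}

\begin{lemma}\label{lem:rolle2}
Let $u_1,u_2,f$ be real analytic on $[p,q]$. Put $w:=W(u_1,u_2)$ and $h:=W(u_1,u_2,f)$, and assume $h\not\equiv0$. Suppose that neither $w$ nor some linear combination $u$ of $u_1,u_2$ has a zero in $J=(p,q)$. With $\eps:=\sgn(fwh)$,
\[ S_J(f)\leq S_J(h)+1+\tfrac12\bigl(\eps(p+)+\eps(q-)\bigr). \]
\end{lemma}

\begin{proof}
Choose $v$ in the span of $u_1,u_2$ with $W(u,v)=w$. Then $W(u,v,f)=h$. Put $y_0:=f/u$ and $y_1:=W(u,f)/w$. Using (\ref{eq:syl}), we get
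\[ y_0'=wy_1/u^2,\qquad y_1'=uh/w^2. \]
Let $\eta_i:=\sgn(y_iy_i')$. Two applications of lemma \ref{lem:rolle} give
\[ S_J(f)\leq S_J(h)+\tfrac12\bigl((\eta_0+\eta_1)(q-)-(\eta_0+\eta_1)(p+)\bigr). \]
Near each end-point $\eta_0\eta_1=\eps$, so $|\eta_0+\eta_1|=1+\eps$ there.
\end{proof}

We will apply this to the following pairs of functions.

\begin{dfn}\label{dfn:pair}
An {\bf admissible pair} consists of
\[ u_1=x^a(1-x)^b\,Q,\qquad u_2=x^{a+\lambda}(1-x)^{b+\mu}P, \]
where $P,Q$ are nonzero real polynomials, $a,b,\lambda,\mu\in\R$, and $\lambda,\mu,\lambda+\mu\notin\Z$. Let $U$ be the real span of $u_1,u_2$, and put
\[ \phi:=u_2/u_1,\qquad H:=x(1-x)(P'Q-PQ')+\bigl(\lambda(1-x)-\mu x\bigr)PQ. \]
Then $\phi'/\phi=H/(x(1-x)PQ)$, so $H\neq0$, and $\deg H\leq\deg P+\deg Q+1$. On $I$, the Wronskian $w=W(u_1,u_2)$ is $H$ times a positive analytic function. Let $Z$ be the number of zeros of $H$ in $I$, counted with multiplicity.

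These zeros cut $I$ into open intervals $J_0,\ldots,J_k$. On each $J_i$, a continuous branch $\theta$ of $\arctan\phi$ is strictly monotone, since $\theta'=w/(u_1^2+u_2^2)$. The length $\ell_i$ of $\theta(J_i)$ is finite, because $\phi$ has finitely many zeros and poles. Put $\tau_i:=\lceil\ell_i/\pi\rceil-1$. We call $\tau:=\sum_i\tau_i$ the number of {\bf turns} of the pair. $\diamond$
\end{dfn}

The key fact is that every turn uses up two zeros of $H$ outside $I$. We prove it in section \ref{sec:geom}.

\begin{lemma}\label{lem:turn}
Every admissible pair satisfies $Z+2\tau\leq\deg H$.
\end{lemma}

\begin{prop}\label{prop:pair}
Let $u_1,u_2$ be an admissible pair, let $f\not\equiv0$ be real analytic on $I$, and put $h:=W(u_1,u_2,f)$.
\begin{enumerate}
\item If $h\not\equiv0$, then $S(f)\leq S(h)+2+Z+2\tau\leq S(h)+\deg P+\deg Q+3$.
\item If $f\in U$, then $S(f)\leq1+Z+\tau\leq\deg P+\deg Q+2$.
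\end{enumerate}
\end{prop}

The outer inequality in (2) is due to El Hilany and Tavenas \cite{et}.

\begin{proof}
The second inequality in each assertion follows from lemma \ref{lem:turn}.

Use $\tau_i$ extra points to cut each $J_i$ into open pieces on which $\theta$ varies by at most $\pi$. Let $C$ consist of these $\tau$ extra points and the zeros of $H$ in $I$. On each component of $I\setminus C$, the function $w$ has no zero, and $\theta$ modulo $\pi$ is injective and omits some value $\theta_0$. So on that component each nonzero element of $U$ has at most one zero, and $u_2\cos\theta_0-u_1\sin\theta_0$ has none.

Let $r\leq S(f)$ be finite. Adding a small generic element of $U$ to $f$ preserves both $h$ and the inequality $S(f)\geq r$. We may therefore assume that $f$ vanishes at a point of $C$ only if $u_1$ and $u_2$ both do. Such a point is a multiple zero of $w$, and hence of $H$.

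If $f\in U$, its zeros number at most $|C|+1$ plus the number of multiple zeros of $H$ in $I$. This is at most $1+Z+\tau$, which proves (2).

For (1), choose $[p,q]\subset I$ whose interior contains $C$ and $r$ sign changes of $f$. For $c\in C$, let $s_f(c)$ be $1$ if $f$ changes sign at $c$ and $0$ otherwise. Define $s_h(c)$ in the same way. Summing lemma \ref{lem:rolle2} over the components of $(p,q)\setminus C$ gives
\[ r\leq S(h)+2+\sum_{c\in C}\gamma(c),\qquad \gamma(c):=1+\tfrac12\bigl(\eps(c-)+\eps(c+)\bigr)+s_f(c)-s_h(c). \]
Recalling that $\eps=\sgn(fwh)$, we bound $\gamma(c)$ as follows.
\begin{itemize}
\item In all cases $\gamma(c)\leq3$.
\item The value $3$ requires that $f$ change sign at $c$ while $h$ and $\eps$ do not, so that $w$ changes sign. Hence $\gamma(c)\leq2$ at the extra points and at the double zeros of $H$.
\item At a simple zero of $H$, the function $w$ changes sign and $f$ does not vanish. So either $h$ or $\eps$ changes sign, and in both cases $\gamma(c)\leq1$.
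\end{itemize}
Thus each zero of $H$ contributes at most its multiplicity, and $\sum_c\gamma(c)\leq Z+2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $f=\sum_ic_ig_i$ be a generic $m$-term sum. For $0\leq j<m$, write $L_jy:=W(g_1,\ldots,g_j,y)$. Then $L_0f=f$, and $L_jf\not\equiv0$ because $c_m\neq0$ and the $g_i$ are linearly independent.

Fix $j\leq m-2$. By lemma \ref{lem:deg}, the functions $u_1:=L_jg_{j+1}$ and $u_2:=L_jg_{j+2}$ form an admissible pair with
\[ \lambda=a_{j+2}-a_{j+1},\qquad \mu=b_{j+2}-b_{j+1},\qquad \deg P,\ \deg Q\leq\tbinom{j+1}{2}. \]
If $j<m-2$, then (\ref{eq:syl}) gives $W(u_1,u_2,L_jf)=W(g_1,\ldots,g_j)^2\,L_{j+2}f$. The square does not affect sign changes, so proposition \ref{prop:pair}(1) yields
\begin{equation}\label{eq:step}
S(L_jf)\leq S(L_{j+2}f)+j(j+1)+3.
\end{equation}
If $j=m-2$, then $L_jf=c_{m-1}u_1+c_mu_2$, and proposition \ref{prop:pair}(2) yields
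\begin{equation}\label{eq:last}
S(L_{m-2}f)\leq(m-2)(m-1)+2.
\end{equation}

For even $m$, apply (\ref{eq:step}) with $j=0,2,\ldots,m-4$, followed by (\ref{eq:last}). For odd $m$, first note that $S(f)\leq S(L_1f)+1$, by Rolle's Theorem for $f/g_1$. Then apply (\ref{eq:step}) with $j=1,3,\ldots,m-4$, followed by (\ref{eq:last}). The totals are
\[ \frac{m^3}{6}-\frac{m^2}{4}+\frac{4m}{3}-1\quad(m\text{ even}),\qquad \frac{m^3}{6}-\frac{m^2}{4}+\frac{4m}{3}-\frac54\quad(m\text{ odd}). \]
These are integers, and they are at least $2m-2$. So lemma \ref{lem:reduce}(1) gives the first assertion.

Now let $m=4$, where we have just shown $S(f)\leq 3+8=11$. There are two cases.
\begin{itemize}
\item Suppose $(a_i-a_j)(b_i-b_j)<0$ for some $i,j$. Renumber these two terms as $g_1,g_2$. For the pair $g_1,g_2$ we have $H=\lambda(1-x)-\mu x$ with $\lambda\mu<0$, so $Z=0$. Lemma \ref{lem:turn} then forces $\tau=0$. By proposition \ref{prop:pair}(1), the step $j=0$ costs $2$ instead of $3$, so $S(f)\leq10$.
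\item Otherwise the $a_i$ and the $b_i$ are in the same order. The same term then dominates $f$ near $0$ and near $1$. So $S(f)$ is even, and again $S(f)\leq10$.
\end{itemize}
Lemma \ref{lem:reduce}(1) now gives $\cN(3,4)\leq10$.
\end{proof}

\section{A Geometric Count of Turns}\label{sec:geom}

To prove lemma \ref{lem:turn}, we cut the upper half-plane $\HH$ along the curves where $\phi$ is real. A turn forces some piece to have many sides, and the Gauss--Bonnet formula converts sides into zeros of $H$.

\begin{proof}[Proof of Lemma \ref{lem:turn}]
We must show that $H$ has at least $2\tau$ zeros in $\C\setminus I$, counted with multiplicity.

\smallskip\noindent{\bf Step 1: The faces.}
The principal branches of $x^\lambda$ and $(1-x)^\mu$ make $\phi$ meromorphic on $\HH$. It continues meromorphically across each of the three intervals of $\R\setminus\{0,1\}$. Apart from zeros and poles, its boundary values on $(-\infty,0)$ lie in $e^{i\pi\lambda}\R$, and those on $(1,\infty)$ lie in $e^{-i\pi\mu}\R$. Since $\lambda,\mu\notin\Z$, none of these values is a nonzero real number. Since $\lambda,\mu,\lambda+\mu\notin\Z$, the modulus $|\phi|$ tends to $0$ or to $\infty$ at each of the points $0,1,\infty$.

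So for $0<\delta<1$ the set
\[ D:=\{z\in(\HH\cup\R)\setminus\{0,1\}\ :\ \delta\leq|\phi(z)|\leq1/\delta\} \]
is compact, and $\log\phi$ has a non-constant holomorphic branch near each of its points. Take $\delta$ so small that $\delta<|\phi|<1/\delta$ at every zero of $\phi'/\phi$ in $\HH\cup\R$.

By compactness, $\Gamma:=\partial D\cup\{z\in D:\phi(z)\in\R\}$ is a finite graph with analytic edges. Cut $D$ along $\Gamma$, and call the resulting compact connected surfaces with corners {\bf faces}. A point of $\Gamma$ gives one boundary point for each sector of $D\setminus\Gamma$ at it.

In the interior of a face $\Omega$, the sign of $\im\phi$ is constant. So $\Omega$ carries a single-valued branch $\zeta=\log(\pm\phi)$ with $0<\im\zeta<\pi$ in the interior. The boundary of $\Omega$ is made of maximal arcs of three kinds:
\begin{itemize}
\item {\bf vertical sides}, on which $|\phi|=\delta^{\pm1}$;
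\item {\bf real sides}, on which $\im\zeta$ is constantly $0$ or constantly $\pi$;
\item {\bf outer sides}, which are intervals in $\R\setminus[0,1]$, and on which $\im\zeta$ is a constant strictly between $0$ and $\pi$.
\end{itemize}
Call real and outer sides {\bf horizontal}. A real side cannot meet an outer side, because $\im\zeta$ is continuous.

\smallskip\noindent{\bf Step 2: Gauss--Bonnet.}
Give $\Omega$ the flat metric $|d\zeta|$. All sides are straight, and the angles are as follows.
\begin{itemize}
\item At an interior zero of $\phi'/\phi$ of order $\nu$, the cone angle is $2\pi(\nu+1)$.
\item At a zero of $\phi'/\phi$ of order $\nu$ on an outer side, the angle is $\pi(\nu+1)$.
\item Where a horizontal side meets a vertical side, the angle is $\pi/2$.
\item At every other boundary point the angle is $\pi$. This includes critical points of $\phi$ on real sides, since $\zeta$ maps each sector between consecutive arcs of $\{\phi\in\R\}$ one-to-one onto a half-disc.
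\end{itemize}
In particular, $\re\zeta$ is strictly monotone along each real side, and $\im\zeta$ is strictly monotone along each vertical side. Hence no side is a closed curve, and horizontal and vertical sides alternate around each boundary circle. It also follows that $\phi$ maps each real side bijectively onto $[\delta,1/\delta]$ or onto its negative.

Let $n$ be the number of horizontal sides of $\Omega$, so that there are $2n$ right angles. Let $N_{\rm int}$ and $N_{\rm out}$ count, with multiplicity, the zeros of $\phi'/\phi$ in the interior of $\Omega$ and on its outer sides. The Gauss--Bonnet formula reads
\[ 2n\cdot\tfrac\pi2-\pi N_{\rm out}-2\pi N_{\rm int}=2\pi\chi(\Omega). \]
As $\Omega$ is connected and has nonempty boundary, $\chi(\Omega)\leq1$. Therefore
\begin{equation}\label{eq:gb}
2N_{\rm int}+N_{\rm out}\geq n-2.
\end{equation}

\smallskip\noindent{\bf Step 3: Turns force sides.}
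For each $i$ with $\tau_i\geq1$ we have $\ell_i>\pi\tau_i$. Independently of $\delta$, fix a compact interval $J_i'\subset J_i$ on which $\theta$ varies by more than $\pi\tau_i$, and whose end-points are not zeros or poles of $\phi$.

As a map to the Riemann sphere, $\phi$ has no critical point on $J_i'$, and it sends $J_i'$ into $\R\cup\{\infty\}$. So it sends a thin rectangle $V_i\subset\HH$ with base $J_i'$ into one of the two open half-planes. For small $\delta$, the set $V_i\cap D$ is $V_i$ with small disjoint half-discs removed around the zeros and poles of $\phi$ on $J_i'$. It is therefore connected, and $J_i'\cap D$ lies on the real sides of a single face. We assign $i$ to that face. For small $\delta$, the total variation of $\theta$ on $J_i'\cap D$ still exceeds $\pi\tau_i$.

Let $E$ be the sum of the $\tau_i$ assigned to a face $\Omega$, and suppose $E\geq1$. On each real side, $\arctan\phi$ varies by less than $\pi/2$. So $\Omega$ has at least $2E+1$ real sides.

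If $\Omega$ also has an outer side, then $n\geq2E+2$. If it has none, then $\im\zeta$ equals $0$ and $\pi$ alternately on successive horizontal sides, because it is strictly monotone on the vertical sides between them. In that case $n$ is even, and again $n\geq2E+2$. By (\ref{eq:gb}),
\[ 2N_{\rm int}+N_{\rm out}\geq2E. \]

\smallskip\noindent{\bf Step 4: Summing over the faces.}
Faces have disjoint interiors, and each point of $D\cap(\R\setminus[0,1])$ lies on only one face. A zero of $\phi'/\phi$ is a zero of $H$ of at least the same order. The non-real zeros of $H$ come in conjugate pairs. So summing the last inequality over all faces with $E\geq1$ exhibits at least $2\tau$ zeros of $H$ outside $I$.
\end{proof}

\section{Switches and Envelopes: Proving Theorem \ref{thm:lower}}\label{sec:lower}

Near $x=0$, on a logarithmic scale, a huge power of $1-x$ behaves like a switch. A tiny power of $x$ varies so slowly that, by comparison, the switch acts instantly. This leads to the following model.

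\begin{dfn}
Let $\mathbf 1_{s<t}$ be $1$ if $s<t$ and $0$ otherwise. A {\bf switched sum of length $m$} is a function on $\R$ of the form
\[ \Phi(s)=\sum_{j=1}^mc_je^{a_js}\,\mathbf 1_{s<t_j}, \]
with all $a_j,c_j,t_j$ real. The $t_j$ are its {\bf thresholds}. We say that $\Phi$ {\bf alternates} at $\sigma_0<\cdots<\sigma_r$ if no $\sigma_k$ is a threshold and $\Phi(\sigma_{k-1})\Phi(\sigma_k)<0$ for $k=1,\ldots,r$. $\diamond$
\end{dfn}

\begin{lemma}\label{lem:switch}
If a switched sum of length $m$ alternates at $r+1$ points, then some $m$-term sum has at least $r$ sign changes in $I$.
\end{lemma}

\begin{proof}
After translating $s$, we may assume that every $\sigma_k$ is negative. For $T>0$, consider the $m$-term sum
\[ f_T(x):=\sum_{j=1}^mc_j\,x^{a_j/T}(1-x)^{\exp(-Tt_j)}. \]
Let $\sigma$ be one of the $\sigma_k$, and put $x=e^{T\sigma}\in I$. Then $x^{a_j/T}=e^{a_j\sigma}$. As $T\to\infty$,
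\[ \log\bigl((1-x)^{\exp(-Tt_j)}\bigr)=-(1+o(1))\,e^{T(\sigma-t_j)}. \]
This tends to $0$ if $\sigma<t_j$, and to $-\infty$ if $\sigma>t_j$. Hence $f_T(e^{T\sigma_k})\to\Phi(\sigma_k)$ for every $k$, and $S(f_T)\geq r$ for large $T$.
\end{proof}

We will use the following result on envelopes of line segments \cite{ws}. See also \cite[ch.\ 4]{sa}.

\begin{ws}
There is a constant $c_0>0$ such that, for every $n\geq1$, there are $n$ non-vertical segments in the plane whose upper envelope has at least $c_0\,n\,\alpha(n)$ pieces. Here a piece is a maximal open interval over which one and the same segment is strictly the highest.
\end{ws}

\noindent(The theorem is usually stated for the lower envelope. A reflection gives the form above.)

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By lemmas \ref{lem:switch} and \ref{lem:reduce}(2), it suffices to construct switched sums of length $m$ that alternate at enough points.

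\smallskip\noindent{\bf Assertion (1).}
We show by induction on $m\geq2$ that some $\Phi$ of length $m$ alternates at points $\sigma_0<\cdots<\sigma_{3m-4}$ and has all its thresholds greater than $\sigma_1$. For $m=2$, take
\[ \Phi=2e^s\,\mathbf 1_{s<0}-\mathbf 1_{s<2},\qquad(\sigma_0,\sigma_1,\sigma_2)=(-2,-\tfrac12,1). \]

Given $\Phi$ of length $m$, multiply it by a suitable $\pm e^{as}$ so that every $a_j$ is positive and $\Phi(\sigma_0)>0$. Then $\Phi$ is continuous on $(-\infty,\sigma_1]$, tends to $0$ at $-\infty$, and is negative at $\sigma_1$. Put $v:=\Phi(\sigma_0)/2$. Choose $\rho<\sigma_0$ with $\Phi(\rho)<v$. By the Intermediate Value Theorem, we can also choose $\rho'<t<\rho''$ in $(\sigma_0,\sigma_1)$ with $0<\Phi<v$ at both $\rho'$ and $\rho''$.

The switched sum $\Phi-v\,\mathbf 1_{s<t}$ has length $m+1$. Its signs at $\rho,\sigma_0,\rho',\rho''$ are $-,+,-,+$, and it agrees with $\Phi$ at $\sigma_1,\sigma_2,\ldots$. So it alternates at three more points than $\Phi$. All its thresholds exceed $\sigma_0$, which is the second point of the new list. This completes the induction.

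\smallskip\noindent{\bf Assertion (2).}
Let $n:=\lfloor m/2\rfloor$, and take the $n$ segments of the Wiernik--Sharir Theorem. Write the $j$th as the graph of $\kappa_js+\nu_j$ over $[p_j,q_j]$. Pick a point in each piece of the envelope, avoiding all $p_j$ and $q_j$. This gives $\sigma_0<\cdots<\sigma_M$ with $M+1\geq c_0\,n\,\alpha(n)$. Exactly one segment is highest over each $\sigma_k$. Call its index $j(k)$, so that $j(k)\neq j(k-1)$.

Give the segments independent, uniformly random signs $\eps_j=\pm1$. The expected number of $k$ with $\eps_{j(k)}\neq\eps_{j(k-1)}$ is $M/2$. Fix signs for which this number is at least $M/2$. For $K>0$, put
\[ \Phi(s):=\sum_{j=1}^n\eps_j\,e^{K(\kappa_js+\nu_j)}\bigl(\mathbf 1_{s<q_j}-\mathbf 1_{s<p_j}\bigr). \]
This is a switched sum of length $2n$. If $m$ is odd, add one more term with coefficient $0$.

At $s=\sigma_k$, the $j$th summand vanishes unless the $j$th segment lies over $\sigma_k$. Among the remaining summands, the one indexed by $j(k)$ has the strictly largest exponent. So for large $K$, the sign of $\Phi(\sigma_k)$ is $\eps_{j(k)}$ for every $k$. Thus $\Phi$ alternates along a subsequence of at least $M/2+1$ of the $\sigma_k$, and we obtain at least
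\[ \tfrac12\bigl(c_0\,n\,\alpha(n)-1\bigr) \]
non-degenerate roots. Since $\alpha(m)=O(\alpha(n))$, this proves assertion (2) for large $m$. Assertion (1) covers the remaining $m$, after decreasing $c$ if necessary.
\end{proof}

\begin{rem}
For $m=3$, the induction in assertion (1) produces two trinomials with $5$ positive roots, with no numerical search. For $m=4$, our two theorems give $8\leq\cN(3,4)\leq10$. The exact value remains open. $\diamond$
\end{rem}

\end{document}
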